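\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Q}{Problem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\GW}{\mathcal{G}^{3}(\mathrm{Wu})}
\newcommand{\Gn}{\mathcal{G}^{3}_{n}(S^{5})}

\title{A short classification of the simplest simply connected\\
rational homology $7$-spheres that are not $2$-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's classification of the simply connected
$7$-manifolds with $H_3=0$ that either are non-spin with $H_2\cong\Z/2$ or have
$H_2\cong\Z/p$ for a prime $p\geqslant5$. The complete invariants are Milnor's
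$\lambda\in\Z/7$ and the Eells--Kuiper invariant $\mu\in\Z/28$, respectively.
The proof removes the torsion from the surgery problem, and so needs no
obstruction monoid, no Arf type invariants and no computation of an
$8$-dimensional bordism group.

Xu states the same classification for $p=3$. We show that it is false there:
a further invariant in $\Z/3$ gives $84$ oriented diffeomorphism classes
instead of $28$. One argument covers $H_2\cong\Z/n$ for all odd $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Manifolds are smooth, compact and oriented, and $7$-manifolds are closed.
Diffeomorphisms respect orientations. Coefficients are integral when not shown,
and $\rho_m$ is reduction mod $m$. Throughout, $n\geqslant3$ is odd.

Among simply connected rational homology $7$-spheres, the $2$-connected ones
have been classified \cite{CN,Kr18}. All the others have torsion in $H_2$, which
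the general classification theorem of \cite{Kr18} excludes. Xu \cite{Xu} took up
the first such cases.

Let $M$ be a simply connected $7$-manifold with $H_3(M)=0$. Following \cite{Xu},
where $n$ is prime, we call $M$ \textbf{$\GW$-like} if it is non-spin and
$H_2(M)\cong\Z/2$, and \textbf{$\Gn$-like} if $H_2(M)\cong\Z/n$. By duality
$H_4(M)\cong H_2(M)$, $H_5(M)=H_6(M)=0$ and $H^4(M)=0$. A $\Gn$-like manifold
has a unique spin structure, so we speak of the \emph{non-spin case} and the
\emph{spin case}. The model $\GW$ results from surgery on
$S^2\times\{\mathrm{pt}\}$ in $S^2\times\mathrm{Wu}$, where
$\mathrm{Wu}=SU_3/SO_3$. The model $\Gn$ results from surgery on $n$ times a
generator of $\pi_2(S^2\times S^5)$.

\begin{Q}
Determine the diffeomorphism classes in these two families.
\end{Q}

Let $W$ be a coboundary of $M$, with signature $\sigma(W)$. If $W$ is spin, let
$q\in H^4(W)$ be its spin Pontryagin class, so that $2q=p_1$. The invariants of
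Milnor \cite{Mi56} and, for spin $W$, of Eells and Kuiper \cite{EK} are
\[
\lambda(M)=p_1^2(W)-4\sigma(W)\in\Z/7,\qquad
\mu(M)=\frac{q^2(W)-\sigma(W)}{8}\in\Z/28 .
\]
Our $\lambda$ is that of \cite{Xu}. The $\mu$-invariant of \cite{Xu} is
$8\mu\in8\Z/224\Z$.

\begin{thm}\label{thm:wu}
\leavevmode
\begin{enumerate}
\item $\GW$-like manifolds $M_0,M_1$ are diffeomorphic exactly when
$\lambda(M_0)=\lambda(M_1)$.
\item Every element of $\Z/7$ is the $\lambda$-invariant of such a manifold.
\item Every such manifold is diffeomorphic to $\GW\#\Sigma$ for some homotopy
sphere $\Sigma$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:spin}
Suppose that $3\nmid n$.
\begin{enumerate}
\item $\Gn$-like manifolds $M_0,M_1$ are diffeomorphic exactly when
$\mu(M_0)=\mu(M_1)$.
\item Every element of $\Z/28$ is the $\mu$-invariant of such a manifold.
\item Every such manifold is diffeomorphic to $\Gn\#\Sigma$ for some homotopy
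sphere $\Sigma$.
\end{enumerate}
\end{thm}

Thus each of these families forms a single homeomorphism class. When $3\mid n$
there is one more invariant, $\tau(M)\in\Z/3$, defined in
Section~\ref{sec:classify}.

\begin{thm}\label{thm:three}
Suppose that $3\mid n$.
\begin{enumerate}
\item $\Gn$-like manifolds $M_0,M_1$ are diffeomorphic exactly when
$\mu(M_0)=\mu(M_1)$ and $\tau(M_0)=\tau(M_1)$.
\item Every pair $(\mu,\tau)\in\Z/28\oplus\Z/3$ occurs.
\item Such a manifold is diffeomorphic to $\Gn\#\Sigma$ for some homotopy sphere
$\Sigma$ exactly when $\tau=0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem~\ref{thm:wu} is \cite[Theorem 1.1]{Xu}, and Theorem~\ref{thm:spin}
contains \cite[Theorem 1.2]{Xu} for all primes $p\geqslant5$. For the remaining
prime $p=3$, all three statements of \cite[Theorem 1.2]{Xu} are false, and
Theorem~\ref{thm:three} replaces them. Remark~\ref{rmk:error} checks a
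counterexample directly and locates the error.
\end{rmk}

\begin{rmk}
Like Xu, we turn a bordism into an $h$-cobordism by surgery on a Lagrangian.
This plan is due to Kreck \cite{Kr99}, building on \cite{KM}. The Lagrangian has
to lie in the kernel of a homomorphism to $\Z\oplus\Z/2$ or $\Z\oplus\Z/n$, and
the finite summand is the difficulty. Xu handles it by identifying Kreck's
obstruction, developing Arf type invariants and computing
$\Omega_8^{Spin}(K(\Z/p,2))$.

Two observations replace those steps. In the non-spin case, Wu's formula shows
that every isotropic class satisfies the condition mod $2$. In the spin case,
the condition mod $n$ is given by a cup square $x^2$, and we impose instead the
stronger condition given by an \emph{integral lift} $v$ of $x^2$. The price is
that two characteristic numbers must vanish as integers rather than mod $n$, and
copies of $\HP^2$ make up the difference. After that, \emph{any} maximal
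isotropic subgroup containing the duals of $p_1$ and $v$ will do.

Adding integral classes of degree $4$ to a normal structure is an idea of Kreck
\cite{Kr18}, who uses them to generate $H^4(M)$. The invariant $\tau$ is a
mod $3$ analogue of the invariant $s_2$ of Kreck and Stolz \cite{KS}, and the
bundles over $\CP^2$ that realize it appear in \cite{Kr18}. The coboundaries of
the two models, and most of the closed spin manifolds below, are also used in
\cite{Xu}. We assume no result of \cite{Xu}, and from \cite{Kr99} only surgery
below the middle dimension.
\end{rmk}

Section~\ref{sec:cob} sets up coboundaries and their characteristic numbers.
Section~\ref{sec:h} carries out the surgery. Section~\ref{sec:classify} proves
Statement 1 of each theorem, and Section~\ref{sec:compute} proves Statements 2
and 3. The existence of suitable coboundaries is proved in
Section~\ref{sec:exist}.

\section{$\GW$-like and $\Gn$-like manifolds as boundaries}\label{sec:cob}

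In this section $W$ is an $8$-manifold, possibly closed or disconnected, whose
boundary components all belong to the family under consideration.

\subsection{Characteristic numbers}

Since $H_3(\partial W)=0$ and $H_4(\partial W)$ is finite,
$H_4(W)\to H_4(W,\partial W)$ is an isomorphism modulo torsion. So the
intersection form on
\[
H=H_4(W)/\text{torsion}
\]
is unimodular.

Let $R=\Z$ or $\Z/3$, and let $a,b\in H^4(W;R)$ vanish on $\partial W$, as they
always do if $R=\Z$. Choose lifts $\tilde a,\tilde b\in H^4(W,\partial W;R)$ and
put
\[
a\cdot b=\langle\tilde a\cup\tilde b,[W,\partial W]\rangle,\qquad a^2=a\cdot a .
\]
The lifts do not matter, since
$\tilde a\cup\tilde b=a\cup\tilde b=\tilde a\cup b$. For $R=\Z$, the
Poincar\'e dual $\hat a\in H$ of $\tilde a$ satisfies
$\hat a\cdot e=\langle a,e\rangle$ for $e\in H$, and
$\hat a\cdot\hat b=a\cdot b$.

Suppose that $X=W\cup_{\partial W}(-W')$ is closed and that $a,b\in H^4(X;R)$
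vanish on $\partial W$. Lifting them to
$H^4(X,\partial W;R)=H^4(W,\partial W;R)\oplus H^4(W',\partial W';R)$ gives
\begin{equation}\label{eq:add}
a\cdot b=a|_W\cdot b|_W-a|_{W'}\cdot b|_{W'},
\qquad\text{and likewise}\qquad \sigma(X)=\sigma(W)-\sigma(W').
\end{equation}

The fourth Wu class of an oriented manifold is $w_4+w_2^2=w_4(\nu)$, where $\nu$
is the stable normal bundle. Wu's formula in the double of $W$ therefore gives
\begin{equation}\label{eq:wu2}
e\cdot e\equiv\langle w_4(\nu),e\rangle\pmod 2\qquad(e\in H_4(W)).
\end{equation}
If $W$ is spin, then $\rho_2q=w_4$ \cite[Lemma 2.2]{CN}, so $\hat q$ is a
characteristic element of $H$. The square of such an element is congruent to the
signature mod $8$ \cite[Chapter II, \S5]{MH}. Hence
\begin{equation}\label{eq:cong}
q^2\equiv\sigma\pmod 8,\qquad a^2\equiv q\cdot a\pmod2\qquad(a\in H^4(W)).
\end{equation}
A closed $8$-manifold has $p_1^2=7p_2-45\sigma\equiv4\sigma\pmod 7$, and a
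closed spin one has $q^2-\sigma=224\hat A\in224\Z$ \cite{Mi56,EK}. By
\eqref{eq:add} and \eqref{eq:cong}, $\lambda\in\Z/7$ and $\mu\in\Z/28$ are
well-defined diffeomorphism invariants.

We shall also use Wu's formula mod $3$ \cite{Hi}, \cite[\S19]{MS}: on a closed
$m$-manifold $X$,
\begin{equation}\label{eq:wu3}
P^1u=\rho_3p_1(X)\cup u\qquad(u\in H^{m-4}(X;\Z/3)).
\end{equation}

\subsection{Markings}

In the spin case, a \textbf{marking} of $W$ consists of a spin structure and
classes
\[
x\in H^2(W;\Z/n),\qquad v\in H^4(W),\qquad\text{with}\quad\rho_nv=x\cup x,
\]
such that $x$ restricts to a generator of $H^2(M;\Z/n)$ on each boundary
component $M$. In the non-spin case every $W$ counts as marked, with $v=0$.

\begin{prop}\label{prop:exist}
Every manifold in either family has a marked coboundary.
\end{prop}

The proof is postponed to Section~\ref{sec:exist}. Let $K=K(\Z/n,2)$, with
fundamental class $\iota$, and put
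\[
B=BSO\quad\text{(non-spin case)},\qquad B=BSpin\times K\quad\text{(spin case)}.
\]
For marked $W$, the stable normal bundle, with the spin structure and $x$ in the
spin case, defines a map $\psi\colon W\to B$. It induces an isomorphism
$H_2(M)\to H_2(B)$ for each boundary component $M$. In the non-spin case this is
because $w_2(M)\neq0$.

\begin{lem}\label{lem:B}
We have $H_3(B)=0$. A class in $H_4(B)$ is zero if $p_1$ and $w_4$ vanish on it
(non-spin case), or if $p_1$ and $\iota\cup\iota$ vanish on it (spin case).
\end{lem}

\begin{proof}
As $B$ is simply connected, $\pi_3(B)=0$ maps onto $H_3(B)$.

A class in $H_4(BSO)$ on which $p_1$ vanishes is torsion. All torsion in
$H_*(BSO)$ has order $2$ \cite{Br}, so this class is detected by
$H^4(BSO;\Z/2)$, which is spanned by $w_4$ and $w_2^2=\rho_2p_1$.

In the spin case $H_4(B)=H_4(BSpin)\oplus H_4(K)$. The first summand is $\Z$ and
is detected by $p_1$. The second is $\Z/n$, since $n$ is odd \cite{EM}.
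Evaluation of $\iota\cup\iota$ maps it onto $\Z/n$, as one sees on $\CP^2$, and
is therefore injective.
\end{proof}

Finally we recall \emph{surgery below the middle dimension}
\cite[Proposition 4]{Kr99}. Let $B'\to BO$ be a fibration, with $B'$ connected
and of finite type. An $8$-manifold with a lift of its stable normal bundle to
$B'$ can be changed, by surgeries over $B'$ in its interior, so that the lift
becomes $4$-connected.

\section{Construct the $h$-cobordism}\label{sec:h}

\begin{prop}\label{prop:h}
Let $M_0,M_1$ belong to the same family, and let $W$ be marked, with
$\partial W=M_1\sqcup(-M_0)$. If
\[
\sigma(W)=p_1^2=p_1\cdot v=v^2=0,
\]
then $M_0$ and $M_1$ are diffeomorphic.
\end{prop}

\begin{proof}
\emph{Step 1: make $\psi$ $4$-connected.} In the non-spin case, do surgery below
the middle dimension over $B'=B$. In the spin case use $B'=BSpin\times F$, where
$F$ is the homotopy pullback of
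\[
K\xrightarrow{\ \iota\cup\iota\ }K(\Z/n,4)\xleftarrow{\ \rho_n\ }K(\Z,4).
\]
The pair $(x,v)$ is induced by a map $W\to F$, so surgery over $B'$ carries the
marking along. The fibre of $F\to K$ is $K(\Z,4)$, so $B'\to B$ is
$4$-connected. In both cases $\psi$ becomes $4$-connected. The old and new
manifolds glue to a closed manifold that bounds over $B'$. By \eqref{eq:add}, the
four numbers are still zero.

Now $W$ is simply connected, $H_3(W)=0$, and $H_2(M_i)\to H_2(W)$ is an
isomorphism. Hence $H_j(W,M_i)=0$ for $j\leqslant3$, and
$H_4(W,M_i)\cong H^4(W,M_{1-i})$ is free. As $H_4(M_i)$ is finite and
$H_3(M_i)=0$, the sequence of the pair identifies $H_4(W,M_i)$ with $H$.

\emph{Step 2: choose a Lagrangian.} By hypothesis the form vanishes on the span
of $\hat p_1$ and $\hat v$. Enlarge this span to a maximal subgroup $L\subset H$
on which the form vanishes. By maximality $L$ is a direct summand, so
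$L^\perp/L$ is unimodular of signature $0$. An indefinite unimodular lattice
contains a non-zero vector of square zero \cite[Chapter II, \S4]{MH}, and such a
vector in $L^\perp/L$ would enlarge $L$. Thus $L=L^\perp$.

\emph{Step 3: represent it by spheres.} Let $e_1,\dots,e_r\in H_4(W)$ lift a
basis of $L$. Both $p_1$ and $v$ vanish on each $e_k$, because
$\hat p_1,\hat v\in L$. In the non-spin case $\psi^*w_4$ vanishes on $e_k$ by
\eqref{eq:wu2}. In the spin case $\psi^*(\iota\cup\iota)=\rho_nv$ vanishes on
$e_k$. So $\psi_*e_k=0$ by Lemma~\ref{lem:B}, and $e_k$ comes from $H_5(B,W)$.
By the Hurewicz theorem this group equals $\pi_5(B,W)$. Hence $e_k$ is
represented by a map $S^4\to W$ that is null-homotopic in $B$.

Since $W$ is simply connected and all $e_k\cdot e_l$ vanish, the Whitney trick
makes these maps disjoint embeddings in the interior. Their normal bundles are
stably trivial and have Euler number $0$. They are therefore trivial, because
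the kernel of $\pi_4(BSO_4)\to\pi_4(BSO)$ is generated by $TS^4$, of Euler
number $2$.

\emph{Step 4: do surgery on the spheres.} Remove the interiors of $r$ tubes
$S^4\times D^4$ to get $U$, and glue in $r$ copies of $D^5\times S^3$ to get
$W'$. Both are simply connected. For $j<8$, excision shows that $H_j(W,U)$ is
zero except that $H_4(W,U)=\Z^r$. The map
\[
H=H_4(W,M_i)\longrightarrow H_4(W,U)=\Z^r,\qquad
e\longmapsto(e\cdot e_1,\dots,e\cdot e_r),
\]
is onto by unimodularity, and its kernel is $L^\perp=L$. So $H_j(U,M_i)=0$ for
$j\leqslant3$ and $H_4(U,M_i)=L$. Up to homotopy, $W'$ is obtained from $U$ by
attaching $5$-cells along the basis $e_k$ of $L$, and then $8$-cells. Hence
$H_j(W',M_i)=0$ for $j\leqslant4$ and $i=0,1$. For $j\geqslant5$ we get
$H_j(W',M_i)\cong H^{8-j}(W',M_{1-i})=0$. Thus $W'$ is a simply connected
$h$-cobordism, and it is a product by Smale's theorem \cite{Mi65}.
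\end{proof}

\section{Classify $\GW$-like and $\Gn$-like manifolds}\label{sec:classify}

Let $W_0,W_1$ be marked coboundaries of $M_0,M_1$, and let
$W=W_1\sqcup(-W_0)$. When the invariants of $M_0$ and $M_1$ agree, we cancel the
characteristic numbers of $W$ by adding closed manifolds.

\subsection{The non-spin case}

\begin{proof}[Proof of Theorem~\ref{thm:wu}, Statement 1]
We know that $\lambda$ is an invariant. If $\lambda(M_0)=\lambda(M_1)$, then
$(\sigma,p_1^2)(W)$ lies in $\{(s,t)\in\Z^2:t\equiv4s \bmod 7\}$. This group is
generated by $(1,25)$ and $(1,18)$, the values on $\CP^4$ and
$\CP^2\times\CP^2$. Add suitably oriented copies of these to $W$ to reach
$\sigma=p_1^2=0$, and apply Proposition~\ref{prop:h}.
\end{proof}

\subsection{The spin case}

For a marked manifold $V$ put
\[
S(V)=\Bigl(\sigma,\ \frac{q^2-\sigma}{8},\ v^2,\ \frac{v^2-q\cdot v}{2}\Bigr).
\]
This lies in $\Z^4$ by \eqref{eq:cong}. Let $d=\gcd(n,3)$. If $\partial V=M$ is
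connected, the second entry mod $28$ is $\mu(M)$, and we define
\[
\tau(M)=\frac{v^2-q\cdot v}{2}\in\Z/d .
\]

\begin{lem}\label{lem:tau}
$\tau(M)$ does not depend on the marked coboundary.
\end{lem}

\begin{proof}
We may assume $d=3$. Let $(V,x,v)$ and $(V',x',v')$ be marked coboundaries of
$M$, and let $X=V\cup_M(-V')$, a closed spin manifold. The classes $\rho_3x$ and
$\rho_3x'$ restrict to generators of $H^2(M;\Z/3)\cong\Z/3$. After changing the
sign of $x'$ if necessary, they extend to a class $y\in H^2(X;\Z/3)$. Put
$u=y\cup y$. The Cartan formula gives $P^1u=2u\cup u$, while \eqref{eq:wu3}
gives $P^1u=2\rho_3q\cup u$. So $u\cdot(u-\rho_3q)=0$. Now $u$ restricts to
$\rho_3v$ and $\rho_3v'$, and hence to zero on $M$. By \eqref{eq:add}, the
numbers $v^2-q\cdot v$ of $V$ and $V'$ agree mod $3$.
\end{proof}

Let $E$ be the $8$-dimensional $E_8$-plumbing. It is $3$-connected and
parallelizable, with signature $8$. Its boundary $\Sigma_E$ generates the group
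$\Theta_7\cong\Z/28$ of homotopy spheres \cite{KM}.

\begin{proof}[Proof of Theorems~\ref{thm:spin} and~\ref{thm:three}, Statement 1]
We know that $\mu$ and $\tau$ are invariants. If they agree on $M_0$ and $M_1$,
then
\[
S(W)\in\Lambda=\Z\oplus28\Z\oplus\Z\oplus d\Z .
\]
Consider the following closed marked manifolds. In the last two rows, $z$ is the
sum of the standard generators $z_i$ of $H^2$ of the factors.
\begin{center}
\begin{tabular}{lcccl}
\toprule
Manifold & $q$ & $x$ & $v$ & $S$\\
\midrule
$\HP^2$ & generator & $0$ & $0$ & $s_1=(1,0,0,0)$\\
$\HP^2$ & generator & $0$ & $nq$ & $s_2=(1,0,n^2,n(n-1)/2)$\\
$\HP^2$ & generator & $0$ & $-nq$ & $s_3=(1,0,n^2,n(n+1)/2)$\\
$(\natural^{28}E)\cup D^8$ & $0$ & $0$ & $0$ & $s_4=(224,-28,0,0)$\\
$\CP^3\times\CP^1$ & $2z_1\cup z_1$ & $\rho_nz$ & $z\cup z$ & $s_5=(0,0,4,0)$\\
$(\CP^1)^4$ & $0$ & $\rho_nz$ & $z\cup z$ & $s_6=(0,0,24,12)$\\
\bottomrule
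\end{tabular}
\end{center}
These vectors generate $\Lambda$. Indeed, $s_1$ and $s_4$ generate the first two
summands. The vectors $s_3-s_2=(0,0,0,n)$ and $s_6-6s_5=(0,0,0,12)$ generate the
fourth, as $\gcd(n,12)=d$. Modulo these summands, $s_2$ and $s_5$ generate the
third, as $\gcd(n^2,4)=1$. Add suitably oriented copies of these manifolds to
$W$ to reach $S=0$, and apply Proposition~\ref{prop:h}.
\end{proof}

\section{Compute the invariants}\label{sec:compute}

All our examples are recognized in the same way. Let $V$ be an $8$-manifold with
simply connected boundary and with reduced homology only in degrees $2$ and $4$.
Suppose that $H_4(V)$ is free, possibly zero, with unimodular intersection form.
Then $H_j(V,\partial V)\cong H^{8-j}(V)=0$ for $j\leqslant3$, and
$H_4(V)\to H_4(V,\partial V)$ is an isomorphism. Hence
\begin{equation}\label{eq:bdry}
H_2(\partial V)\xrightarrow{\ \cong\ }H_2(V),\qquad H_3(\partial V)=0 .
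\end{equation}

\begin{lem}\label{lem:examples}
\leavevmode
\begin{enumerate}
\item The models $\GW$ and $\Gn$ belong to their families, and their invariants
vanish.
\item Connected sum with $\Sigma_E$ adds $3$ to $\lambda$, subtracts $1$ from
$\mu$, and preserves $\tau$.
\item For each $k\in\Z$ there is a $\Gn$-like manifold $N_k$ with
$\mu=k(k+1)/2$ and $\tau=-k$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The models are simply connected. The first bounds
$D^3\times(\mathrm{Wu}\setminus\mathring D^5)$, which is non-spin and homotopy
equivalent to $S^2\cup_2e^3$. The second bounds $S^2\times D^6$ with a
$3$-handle attached. This is homotopy equivalent to $S^2\cup_ne^3$, so it is
spin, and it is marked by a generator $x$ and $v=0$. Both coboundaries have
$H_4=0$, so \eqref{eq:bdry} applies and all their characteristic numbers vanish.

2. Boundary connected sum with $E$ adds $8$ to the signature of a marked
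coboundary, and does not change the products of $p_1$, $q$ and $v$. For
$\lambda$, note that $-32\equiv3\pmod7$.

3. Let $z$ generate $H^2(\CP^2)$ and put $u=z\cup z$. The orthogonal complement
of the tautological line bundle in $\CP^2\times\mathbb C^3$ has $w_2\neq0$,
Euler class $u$ and $p_1=-u$. Over $S^4$ there is an oriented $4$-plane bundle
with Euler number $0$ and Pontryagin number $4k$ \cite{Mi56}. Pull the two back
along the pinch map $\CP^2\to\CP^2\vee S^4$. The total space $D_k$ of the
resulting disc bundle is spin, its intersection form is $(1)$, and
$p_1(D_k)=(3-1+4k)u$.

Attach a $3$-handle along $n$ times a generator of
$\pi_2(\partial D_k)\cong\Z$. This is possible because $\partial D_k$ is spin.
We obtain a spin manifold $V_k\simeq\CP^2\cup_ne^3$, and $N_k=\partial V_k$ is
$\Gn$-like by \eqref{eq:bdry}. Restriction to $\CP^2$ is an isomorphism on
$H^2(-;\Z/n)$, and on $H^4$ with any coefficients. So $x=\rho_nz$ and $v=u$
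define a marking of $V_k$. Since $q=(2k+1)v$ and $v^2=1$,
\[
S(V_k)=\bigl(1,\ k(k+1)/2,\ 1,\ -k\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:wu}--\ref{thm:three}, Statements 2 and 3]
By Lemma~\ref{lem:examples}, the manifolds $\GW\#r\Sigma_E$ realize every value
of $\lambda$. The manifolds $\Gn\#r\Sigma_E$ realize exactly the pairs
$(\mu,0)$, and the manifolds $N_k\#r\Sigma_E$ realize all pairs $(\mu,\tau)$.
This proves Statement 2. Statement 3 follows from Statement 1, since every
homotopy $7$-sphere is a multiple of $\Sigma_E$.
\end{proof}

\begin{rmk}\label{rmk:error}
For $n=3$, the manifold $N_{-1}$ has $\mu=0$ but is not diffeomorphic to
$\mathcal G^3_3(S^5)$. Otherwise we could glue $V_{-1}$ to the coboundary of the
model. The resulting closed manifold would carry a mod $3$ class $y$ of degree
$2$ with characteristic numbers $y^4=1$ and $p_1y^2=-2$. This contradicts
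$p_1y^2=P^1(y^2)=2y^4$ in $\Z/3$.

The error in \cite{Xu} is in Lemma 4.12, which asserts that $x^4=qx^2$ mod $3$
also for manifolds with boundary. Its proof applies the Cartan formula to a
relative lift of $x^2$. That lift need not be a square, since $x$ itself has no
relative lift. On $V_{-1}$ one has $x^4=1$ and $qx^2=-1$.
\end{rmk}

\section{Construct the marked coboundaries}\label{sec:exist}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
The non-spin case is Thom's result $\Omega_7^{SO}=0$ \cite[\S17]{MS}. In the
spin case, let $x\colon M\to K$ represent a generator of $H^2(M;\Z/n)$. We first
show that $[M,x]=0$ in $\Omega_7^{Spin}(K)$.

For $j=0,\dots,7$ the groups $\Omega_j^{Spin}$ are $\Z,\Z/2,\Z/2,0,\Z,0,0,0$
\cite{Mi63}. The reduced homology groups of $K$ are finite of odd order, and
$H_3(K)=0$. So $H_7(K)$ is the only possibly non-zero term of total degree $7$
in the Atiyah--Hirzebruch spectral sequence. It therefore suffices to show that
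$x_*[M]=0$ in $H_7(K)$.

Let $R=\Z[1/2]$. By \cite{Ca}, $H_j(K(\Z,3);R)$ is $R$ for $j=0,3$, is $\Z/3$
for $j=7$, is zero for the other $j\leqslant7$, and is finite for $j>7$. The
group $\Z/3$ is detected by $P^1$ of the mod $3$ fundamental class. Consider the
Serre spectral sequence over $R$ of the Bockstein fibration
\[
\CP^\infty\longrightarrow K\longrightarrow K(\Z,3).
\]
In total degree $7$ it has only $E^2_{3,4}=R$ and $E^2_{7,0}=\Z/3$. The
differentials into $E_{3,4}$ start from finite groups, so $E^\infty_{3,4}$ is a
subgroup of $R$. It is also finite, because $H_7(K)$ is, and so it is zero. Thus
$H_7(K)$ injects into $H_7(K(\Z,3);R)$. The image of $x_*[M]$ there is zero,
since $P^1$ vanishes on $H^3(M;\Z/3)$ by \eqref{eq:wu3} and
$p_1(M)\in H^4(M)=0$.

Hence $(M,x)$ bounds a spin manifold $(W,x)$. By surgery below the middle
dimension we may take $W\to B$ to be $4$-connected. Then $H_3(W)=0$ and
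$H_2(M)\to H_2(W)$ is an isomorphism, so $H^5(W)\cong H_3(W,M)=0$. By the
Bockstein sequence, $x\cup x$ has an integral lift $v$.
\end{proof}

\end{document}
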